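\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\go}{G^{(0)}}
\newcommand{\red}{\operatorname{r}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Principal groupoids and Fell algebras]{Principal groupoids and Fell algebras:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, an Huef and Raeburn proved that a principal groupoid with a Haar system
gives a Fell $C^*$-algebra exactly when its topology is inherited from the square
of its unit space, and that the twisted algebras are then Fell algebras whose
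spectrum is the orbit space. We give a short proof from the definitions. One
direction comes down to Bessel's inequality, and the other to the
Stone--Weierstrass theorem and an explicit rank-one kernel. The Muhly--Williams
continuous-trace theorem, on which the earlier proof depends, becomes a corollary.
\end{abstract}

\subjclass[2020]{46L55}
\keywords{Fell algebra; principal groupoid; Cartan groupoid; twisted groupoid $C^*$-algebra}
\maketitle

\section{Introduction}

Two conditions single out the continuous-trace algebras among the $C^*$-algebras
of type~I: the spectrum is Hausdorff, and there are enough local rank-one
projections. Keeping only the second gives the Fell algebras of \cite{AS}. Thus
$A$ is a \emph{Fell algebra} if $\hat A$ is covered by open sets $W$ for which
some positive $a\in A$ is sent to a rank-one projection by every $\rho\in W$.

The main theorem of Clark, an Huef and Raeburn
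\cite[Theorem~5.1 and Corollary~5.2]{CaHR} decides when the $C^*$-algebra of a
second-countable principal groupoid $G$ is a Fell algebra. This happens exactly
when $G$, viewed as an equivalence relation on its unit space, has the relative
product topology, or equivalently when $G$ is Cartan. Every twisted algebra
$C^*(G,\sigma)$ is then a Fell algebra, has the orbit space as its spectrum, and
equals its reduced version. The \'etale case goes back to Archbold and Somerset
\cite{AS}, and the Cartan criterion to an Huef \cite{aH} for free actions and to
Clark \cite{C} for groupoids.

The proof in \cite{CaHR} is the last link in a long chain. It quotes
\cite[Theorem~7.9]{C}, both directions of which are reduced to the theorem of
Muhly and Williams that $C^*(G)$ has continuous trace if and only if $G$ is
proper \cite[Theorem~2.3]{MW}. The reduction needs the spectrum to be known in
advance. This is computed in \cite{C} using the exact sequences of invariant open
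sets, a Baire category argument, and the structure theorem for transitive
groupoids from \cite{MRW}. The twisted statements need further results from
\cite{MW2,CaH,BaH}.

Here we prove the whole theorem without any of these. From the theory of groupoid
$C^*$-algebras we take only the construction of the algebra and of its induced
representations, which we recall in \S\ref{sec-back}. Twisted and untwisted
algebras are handled together, and second countability is not used.

In \S\ref{sec-principal} we prove two lemmas about arbitrary principal groupoids.
The second is the main source of economy: the compactly supported functions in a
proper ideal all vanish at some unit. The theorem is proved in \S\ref{sec-main}.
To identify an irreducible representation of the algebra of a Cartan groupoid, we
evaluate a single identity at the unit attached to its kernel. For the converse we
use right translates of vectors, an idea taken from \cite{AD} and \cite{HaH};
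Remark~\ref{rmk-credit} describes this and our other debts. The short
\S\ref{sec-DD} is independent of the rest, and concerns a separate result of
\cite{CaHR} about the Dixmier--Douady invariant.

\section{Notation and background}\label{sec-back}

Throughout, $G$ is a locally compact Hausdorff groupoid which is
\emph{principal}, meaning that $r\times s:G\to\go\times\go$ is injective. We
write $[u]$ for the orbit of a unit $u$, and $q:\go\to\go/G$ for the quotient
map. For a surjection $\psi$ defined on a topological space $Y$, the relation
\[
R(\psi)=\{(y,z)\in Y\times Y:\psi(y)=\psi(z)\}
\]
is a topological groupoid in the relative product topology. The map $r\times s$
is a continuous bijective homomorphism of $G$ onto $R(q)$. It is a homeomorphism
if and only if $G$ is topologically isomorphic to some $R(\psi)$, since for
$R(\psi)$ it is just the inclusion in $Y\times Y$.

Put $G_u=s^{-1}(u)$ and $G|_N=r^{-1}(N)\cap s^{-1}(N)$. A set $N\subset\go$ is
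\emph{wandering} if $G|_N$ is relatively compact, and $G$ is \emph{Cartan} if
each unit has a wandering neighbourhood. If $N$ is compact and wandering, then
$G|_N$ is closed, and hence compact.

We fix a left Haar system $\{\lambda^u\}$, and let $\lambda_u$ be the image of
$\lambda^u$ under inversion. These measures have supports $r^{-1}(u)$ and $G_u$.
Let $Z^2(G,\T)$ be the set of continuous $\sigma:G^{(2)}\to\T$ which equal $1$
when either argument is a unit and satisfy
$\sigma(\alpha,\beta)\sigma(\alpha\beta,\gamma)=\sigma(\beta,\gamma)\sigma(\alpha,\beta\gamma)$.
Each such $\sigma$ makes $C_c(G)$ a $*$-algebra, with
\begin{align*}
(f*g)(\alpha)&=\int f(\beta)g(\beta^{-1}\alpha)\sigma(\beta,\beta^{-1}\alpha)\,d\lambda^{r(\alpha)}(\beta),\\
f^*(\alpha)&=\overline{f(\alpha^{-1})\sigma(\alpha,\alpha^{-1})}.
\end{align*}
Juxtaposition of functions will mean the pointwise product. Renault's algebra
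$C^*(G,\sigma)$ is the completion of $C_c(G)$ in the largest $C^*$-norm dominated by
\[
\|f\|_I=\sup_u\max\Big\{\int|f|\,d\lambda^u,\ \int|f|\,d\lambda_u\Big\}
\]
(see \cite[\S II.1]{Ren}), and $C^*(G)=C^*(G,1)$. In particular, uniform
convergence with supports in a fixed compact set implies convergence in
$C^*(G,\sigma)$.

The \emph{induced representation} $\Ind_u=\Ind_u^\sigma$ of $C^*(G,\sigma)$ acts
on $H_u=L^2(G_u,\lambda_u)$. It sends $f\in C_c(G)$ to the integral operator with
kernel
\[
k_f(\alpha,\beta)=f(\alpha\beta^{-1})\sigma(\alpha\beta^{-1},\beta).
\]
The reduced algebra $C^*_{\red}(G,\sigma)$ is the completion in the norm
$\sup_u\|\Ind_u(f)\|$. The restrictions $g_u:=g|_{G_u}$ of functions
$g\in C_c(G)$ form a dense subspace of $H_u$, and $\Ind_u(f)g_u=(f*g)_u$. Since
$k_f$ is continuous and $k_f(\alpha,u)=f(\alpha)$, we have
\begin{equation}\label{eq-faithful}
f\in C_c(G)\text{ and }\Ind_u(f)=0\quad\Longrightarrow\quad f=0\text{ on }G_u.
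\end{equation}

Finally, for any $C^*$-algebra $A$ the sets $\{\rho\in\hat A:\|\rho(a)\|>t\}$ are
open \cite[3.3.2]{D}, and every open set in $\hat A$ is a union of such sets with
$t=0$.

\section{Representations and ideals for principal groupoids}\label{sec-principal}

In this section we fix $\sigma\in Z^2(G,\T)$ and write $A=C^*(G,\sigma)$. Our
first lemma is known \cite{MW,MW2}, and we prove it to keep the paper
self-contained. The argument for \eqref{ind-c} is that of
\cite[Proposition~3.2]{CaH}.

\begin{lemma}\label{lem-ind}
\begin{enumerate}
\item\label{ind-a} Each $\Ind_u$ is irreducible.
\item\label{ind-b} For $\gamma\in G$, the formula
$(T_\gamma\xi)(\alpha\gamma)=\sigma(\alpha,\gamma)\xi(\alpha)$ defines a unitary
$T_\gamma:H_{r(\gamma)}\to H_{s(\gamma)}$ which intertwines $\Ind_{r(\gamma)}$ and
$\Ind_{s(\gamma)}$.
\item\label{ind-c} For $a\in A$ and $g\in C_c(G)$, the function
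$v\mapsto(\Ind_v(a)g_v\,|\,g_v)$ is continuous. The map $v\mapsto[\Ind_v]$ from
$\go$ to $\hat A$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{ind-a}, suppose that $(\Ind_u(f)\xi\,|\,\eta)=0$ for all
$f\in C_c(G)$. We must show that $\xi=0$ or $\eta=0$. Fix $f$, and consider the
Radon measure
\[
d\mu=k_f(\alpha,\beta)\xi(\beta)\overline{\eta(\alpha)}\,d\lambda_u(\alpha)\,d\lambda_u(\beta)
\]
on $G_u\times G_u$, which has total variation at most $\|f\|_I\|\xi\|\|\eta\|$.
The map $m(\alpha,\beta)=\alpha\beta^{-1}$ is continuous, and is injective
because $G$ is principal. Applying the hypothesis to $Ff$ for $F\in C_c(G)$ shows
that $m_*\mu=0$. So $\mu(K)=m_*\mu(m(K))=0$ for every compact $K$, and $\mu=0$.
Since $f$ can be chosen to be $1$ on any given compact set,
$\xi(\beta)\overline{\eta(\alpha)}=0$ almost everywhere, as required.

For \eqref{ind-b}, invariance of the Haar system makes $T_\gamma$ unitary. The
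cocycle identity for $(\alpha\beta^{-1},\beta,\gamma)$ gives
$k_f(\alpha\gamma,\beta\gamma)\sigma(\beta,\gamma)=\sigma(\alpha,\gamma)k_f(\alpha,\beta)$,
which is the intertwining relation.

When $a\in C_c(G)$, the function in \eqref{ind-c} is
$v\mapsto\int(a*g)\overline g\,d\lambda_v$, which is continuous. In general it is
a uniform limit of such functions, because $\sup_v\|g_v\|<\infty$. Now
$\Ind_v(a)\neq0$ if and only if $(\Ind_v(a)g_v\,|\,g_v)\neq0$ for some $g$. So
$\{v:\Ind_v(a)\neq0\}$ is open, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem-zero}
Let $J$ be a proper closed two-sided ideal in $A$. Then there is a unit $u$ such
that $g(u)=0$ for every $g$ in $J_c:=J\cap C_c(G)$.
\end{lemma}

\begin{proof}
Let $g\in J_c$ and $\phi\in C(\go)$. Then $x=(\phi\circ r)g$ satisfies
\[
x^**x=\big((|\phi|^2\circ r)g\big)^**g\in J,
\]
and hence $x\in J_c$. Taking adjoints shows that $J_c$ is also stable under
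multiplication by $\phi\circ s$. The functions $\phi\circ r$ and $\phi\circ s$
generate a unital self-adjoint subalgebra of $C(G)$, which separates points
because $G$ is principal. The Stone--Weierstrass theorem on $\supp g$ now gives
$Fg\in J_c$ for every $F\in C(G)$.

Suppose that the functions in $J_c$ have no common zero in $G$, and let
$f\in C_c(G)$. By compactness there are $g_1,\dots,g_n\in J_c$ such that
$g=\sum_i\overline{g_i}g_i\in J_c$ is strictly positive on $\supp f$. Then $f/g$
extends by zero to a continuous function on $G$, and $f=(f/g)g\in J_c$. This
forces $J=A$, so there is a common zero $\gamma$ after all.

For $g\in J_c$ and every $f\in C_c(G)$, we now have
\[
0=(f*g)(\gamma)=\int f(\beta)g(\beta^{-1}\gamma)\sigma(\beta,\beta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\beta).
\]
So the continuous function $\beta\mapsto g(\beta^{-1}\gamma)$ vanishes on the
support of $\lambda^{r(\gamma)}$. Taking $\beta=\gamma$ shows that $u=s(\gamma)$
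has the required property.
\end{proof}

\section{The principal groupoids which give Fell algebras}\label{sec-main}

The following theorem contains Theorem~5.1 and Corollary~5.2 of \cite{CaHR}.

\begin{thm}\label{thm-main}
Let $G$ be a locally compact Hausdorff principal groupoid with a Haar system.
The following are equivalent:
\begin{enumerate}
\item\label{main-a} $r\times s$ is a topological isomorphism of $G$ onto $R(q)$;
\item\label{main-b} $G$ is Cartan;
\item\label{main-c} $C^*(G,\sigma)$ is a Fell algebra for every $\sigma\in Z^2(G,\T)$;
\item\label{main-d} $C^*(G,\sigma)$ is a Fell algebra for some $\sigma\in Z^2(G,\T)$.
\end{enumerate}
In particular, they hold if and only if $C^*(G)$ is a Fell algebra. In that case,
for every $\sigma$, the map $[u]\mapsto[\Ind_u^\sigma]$ is a homeomorphism of
$\go/G$ onto $C^*(G,\sigma)^\wedge$, and $C^*(G,\sigma)=C^*_{\red}(G,\sigma)$.
\end{thm}

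The local rank-one projections will come from the next lemma. When $\sigma=1$ we
can take $b=c=0$ in its proof, and $p$ is simply $(h\circ r)(h\circ s)$ for a
bump function $h$ on a wandering neighbourhood.

\begin{lemma}\label{lem-p}
Suppose that $G$ is Cartan, that $\sigma\in Z^2(G,\T)$, and that $O$ is a
neighbourhood of $u$ in $\go$. Then there are an open set $U$ with
$u\in U\subset O$ and a function $p\in C_c(G)$ with $p(u)\neq0$, such that
$\Ind_v(p)$ is a positive operator of rank one if $[v]$ meets $U$, and is zero
otherwise.
\end{lemma}

\begin{proof}
As $N$ runs through the compact wandering neighbourhoods of $u$ in $O$, the
compact sets $(G|_N)^{(2)}$ decrease to $\{(u,u)\}$, because $G$ is principal.
Since $\sigma(u,u)=1$, we can fix $N$ such that $\sigma=e^{ic}$ on
$(G|_N)^{(2)}$, where $c$ is continuous with values in $(-\pi/2,\pi/2)$. On
$G|_N$ we then have
\begin{equation}\label{eq-c}
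c(\alpha,\beta)+c(\alpha\beta,\gamma)=c(\beta,\gamma)+c(\alpha,\beta\gamma),
\end{equation}
because the two sides agree modulo $2\pi$ and differ by less than $2\pi$.

Choose a continuous $h:\go\to[0,1]$ which is $1$ at $u$ and vanishes off $N$, and
let $U=\{v:h(v)>0\}$. For $\alpha\in G|_U$, set
\[
b(\alpha)=\frac{\int c(\alpha,\gamma)h(s(\gamma))\,d\lambda^{s(\alpha)}(\gamma)}
{\int h(s(\gamma))\,d\lambda^{s(\alpha)}(\gamma)}.
\]
The denominator is positive because $h(s(\alpha))>0$. Only $\gamma$ in the
compact set $G|_N$ contribute to either integral, so continuity of the Haar
system implies that $b$ is continuous (extend $c$ to a function in
$C_c(G\times G)$ by Tietze's theorem). Integrating \eqref{eq-c} against
$h(s(\gamma))\,d\lambda^{s(\beta)}(\gamma)$, and using invariance in the last
term, gives
\begin{equation}\label{eq-b}
c(\alpha,\beta)+b(\alpha\beta)=b(\beta)+b(\alpha)\quad\text{for }(\alpha,\beta)\in(G|_U)^{(2)}.
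\end{equation}

Define $p=(h\circ r)(h\circ s)e^{-ib}$ on the open set $G|_U$, and $p=0$
elsewhere. Since $|p|=(h\circ r)(h\circ s)$ on all of $G$, the function $p$ is
continuous, is supported in $G|_N$, and has $p(u)\neq0$. For $v\in U$ we have
\[
k_p(\alpha,\beta)=h(v)^{-2}p(\alpha)\overline{p(\beta)}\quad\text{for }\alpha,\beta\in G_v.
\]
Indeed, if $r(\alpha),r(\beta)\in U$ this follows from \eqref{eq-b} for the pair
$(\alpha\beta^{-1},\beta)$, and otherwise both sides vanish. So $\Ind_v(p)$ is
positive of rank one for $v\in U$, and by Lemma~\ref{lem-ind}\eqref{ind-b} the
same holds whenever $[v]$ meets $U$. If $[v]$ misses $U$, then $k_p=0$ on
$G_v\times G_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\eqref{main-a}$\Longrightarrow$\eqref{main-b}. Let $K$ be a compact neighbourhood
of a unit $u$ in $G$. By \eqref{main-a}, $(r\times s)(K)$ contains
$(N\times N)\cap R(q)$ for some neighbourhood $N$ of $u$ in $\go$, and then
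$G|_N\subset K$.

\eqref{main-b}$\Longrightarrow$\eqref{main-c}. Let $\pi$ be an irreducible
representation of $A=C^*(G,\sigma)$. Apply Lemma~\ref{lem-zero} to $\ker\pi$ to
get a unit $u$, and take $p$ as in Lemma~\ref{lem-p}. Then $\pi(p)\neq0$ because
$p(u)\neq0$.

Every $\Ind_v(p)$ is self-adjoint of rank at most one. So \eqref{eq-faithful}
implies that $p=p^*$, and that the elements $p*f*p$ with $f\in C_c(G)$ commute
with each other. If $\rho$ is any irreducible representation, then $\rho(C_c(G))$
is strongly dense in $B(H_\rho)$, so $\rho(p)B(H_\rho)\rho(p)$ is commutative,
and $\rho(p)$ has rank at most one. Let $t=\|\pi(p)\|/2$ and
$\phi(x)=\min\{1,|x|/t\}$. The positive element $\phi(p)$ given by the functional
calculus is sent to a rank-one projection by every $\rho$ in the open
neighbourhood $\{\rho:\|\rho(p)\|>t\}$ of $\pi$. Thus $A$ is a Fell algebra.

The implication \eqref{main-c}$\Longrightarrow$\eqref{main-d} is clear.

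\eqref{main-d}$\Longrightarrow$\eqref{main-a}. Suppose that $A=C^*(G,\sigma)$ is
a Fell algebra, and fix $\gamma_0\in G$. Choose a positive $a\in A$ and an open
neighbourhood $W$ of $[\Ind_{r(\gamma_0)}]=[\Ind_{s(\gamma_0)}]$ on which $a$ is
a rank-one projection. For $g\in C_c(G)$, the set
\[
N_g=\big\{v\in\go:[\Ind_v]\in W\text{ and }(\Ind_v(a)g_v\,|\,g_v)>\tfrac12\|g_v\|^2\big\}
\]
is open by Lemma~\ref{lem-ind}\eqref{ind-c}. If $[\Ind_v]\in W$, then $v\in N_g$
as soon as $g_v$ is close enough to a unit vector in the range of $\Ind_v(a)$. So
there are $f,g\in C_c(G)$ with $r(\gamma_0)\in N_f$ and $s(\gamma_0)\in N_g$.

Consider any $\gamma$ with $w:=r(\gamma)\in N_f$ and $v:=s(\gamma)\in N_g$, and
let $e$ be a unit vector in the range of $\Ind_v(a)$. Both $\xi=g_v$ and
$\xi=T_\gamma f_w$ satisfy
\[
|(e\,|\,\xi)|^2=(\Ind_v(a)\xi\,|\,\xi)>\tfrac12\|\xi\|^2.
\]
By Bessel's inequality, these two vectors are not orthogonal. Hence some
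$\alpha\in G_w$ has $f(\alpha)\neq0$ and $g(\alpha\gamma)\neq0$, and $\gamma$
belongs to the compact set $K=(\supp f)^{-1}(\supp g)$.

The continuous injection $r\times s$ restricts to a homeomorphism of $K$ onto its
image. We have just seen that this image contains the neighbourhood
$(N_f\times N_g)\cap R(q)$ of $(r(\gamma_0),s(\gamma_0))$. So $(r\times s)^{-1}$
is continuous at that point, and \eqref{main-a} follows.

It remains to find the spectrum of $A=C^*(G,\sigma)$ when $G$ is Cartan. Take
$\pi$, $u$ and $p$ as in the proof of
\eqref{main-b}$\Longrightarrow$\eqref{main-c}, and let $\rho$ be either $\pi$ or
$\Ind_u$. Since $\rho(p)$ has rank one, for each $f\in C_c(G)$ the function
\[
p*f*p-\tr\big(\rho(p)\rho(f)\big)\,p
\]
lies in $\ker\rho$. It therefore vanishes at $u$, by the choice of $u$ if
$\rho=\pi$, and by \eqref{eq-faithful} if $\rho=\Ind_u$. Thus
\[
\tr\big(\pi(p)\pi(f)\big)=\frac{(p*f*p)(u)}{p(u)}=\tr\big(\Ind_u(p)\Ind_u(f)\big).
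\]
As functions of $f$, the outer terms are nonzero multiples of vector states of
the irreducible representations $\pi$ and $\Ind_u$. Proportional states are
equal, so $\pi$ is equivalent to $\Ind_u$ by uniqueness of the GNS
representation. Thus every irreducible representation is induced, and the full
and reduced norms agree.

With Lemma~\ref{lem-ind}, this shows that $L:[u]\mapsto[\Ind_u]$ is a continuous
surjection of $\go/G$ onto $\hat A$. The sets $U$ of Lemma~\ref{lem-p} form a
base for $\go$, and $L(q(U))=\{\rho:\rho(p)\neq0\}$ is open, so $L$ is open.
Finally, suppose that $L([u])=L([v])$. By Lemma~\ref{lem-p}, $[v]$ meets every
neighbourhood of $u$, so we may assume that $v$ lies in a compact wandering
neighbourhood $N$ of $u$. Then $[v]\cap N=r(G_v\cap G|_N)$ is compact and has $u$
in its closure. So $u\in[v]$, and $L$ is injective.
\end{proof}

We can now recover the theorem of Muhly and Williams \cite{MW}, together with the
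cocycle case of its twisted version \cite{MW2}.

\begin{cor}
Let $G$ be as in Theorem~\ref{thm-main} and $\sigma\in Z^2(G,\T)$. Then
$C^*(G,\sigma)$ has continuous trace if and only if $r\times s:G\to\go\times\go$
is proper.
\end{cor}

\begin{proof}
The injection $r\times s$ is proper exactly when it is a homeomorphism onto
$R(q)$ and $R(q)$ is closed. The Haar system makes $r$ open, and hence $q$ is
open, so $R(q)$ is closed exactly when $\go/G$ is Hausdorff. The continuous-trace
algebras are the Fell algebras with Hausdorff spectrum \cite[\S4.5]{D}, so
Theorem~\ref{thm-main} gives the result.
\end{proof}

\begin{rmk}\label{rmk-credit}
The closest precedent for \eqref{main-d}$\Longrightarrow$\eqref{main-a} is in
\cite[\S3]{HaH}, which follows \cite{AD}. There, right translates of one function
by a divergent sequence become orthogonal, and give lower bounds for multiplicity
numbers. Applying Bessel's inequality to the Fell projection removes the need for
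multiplicity theory. Using two functions, one at each end of $\gamma_0$, gives
\eqref{main-a} directly, so the separate proof of
\eqref{main-b}$\Longrightarrow$\eqref{main-a} in \cite[\S4]{CaHR} is not needed
either.

Rank-one kernels like $(h\circ r)(h\circ s)$ are familiar from the study of
proper actions and groupoids \cite{green,MW}, and the formula for $b$ is the
usual averaging which trivialises real cocycles on a compact group. In the
terminology of \cite{Ped}, $p$ is an abelian element. The Stone--Weierstrass
theorem is used in \cite[\S3]{C} to find the ideal generated by $C_c(G|_U)$, and
the first paragraph of the proof of Lemma~\ref{lem-zero} is an elementary
relative of the spectral theorem for bimodules in \cite{MS}. What we have not
seen elsewhere is the use of a common zero to choose $p$ and then to identify
$\pi$. This step replaces the passage to orbit closures, quotient algebras and
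transitive groupoids.
\end{rmk}

\section{The vanishing of the Dixmier--Douady invariant}\label{sec-DD}

Theorem~6.1 of \cite{CaHR} relates the groupoids $R(\psi)$ to the invariant
$\delta(A)$ of an Huef, Kumjian and Sims, and its proof uses their classification
results \cite[Lemma~7.12 and Theorem~7.13]{aHKS}. We point out that a standard
linking-algebra argument can be used instead. Unlike the preceding sections, this
one is not elementary: it relies on the construction of $\delta$, which we quote
in the following form. Here $\psi$ always denotes a surjective local
homeomorphism defined on a second-countable locally compact Hausdorff space $Y$.

\begin{itemize}
\item[(i)] Every separable Fell algebra $A$ is Morita equivalent to the reduced
algebra $C^*_{\red}(\Gamma;R(\psi))$ of a twist $\Gamma$ over some $R(\psi)$. For
any such twist, $\delta(A)$ is the image under a group isomorphism of Kumjian's
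class $\partial^1[\Gamma]\in H^2(R(\psi),\mathcal S)$, where $\mathcal S$ is the
sheaf of continuous $\T$-valued functions \cite[\S\S5--7]{aHKS}.
\item[(ii)] The map $\partial^1$ is defined as part of an exact sequence
\cite[Remark~2.9 and Theorem~3.7]{K}. Exactness says that $\partial^1[\Gamma]=0$
if and only if there is a principal $\T$-bundle $\varpi:P\to Y$ such that
$\Gamma$ is isomorphic to $\Gamma_P:=R(\psi\circ\varpi)/\T$, where $\T$ acts
diagonally.
\end{itemize}

\begin{prop}
A separable Fell algebra $A$ has $\delta(A)=0$ if and only if it is Morita
equivalent to some $C^*_{\red}(R(\psi))$.
\end{prop}

\begin{proof}
If $A$ is Morita equivalent to $C^*_{\red}(R(\psi))$, we can use the trivial
twist in (i), and $\delta(A)=0$.

If $\delta(A)=0$, then by (i) and (ii) $A$ is Morita equivalent to some
$C^*_{\red}(\Gamma_P;R(\psi))$. Let $\psi'$ be the map on $Y\sqcup Y$ which is
$\psi$ on each copy, let $Q$ be the bundle $P\sqcup(Y\times\T)$ over $Y\sqcup Y$,
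and put $B=C^*_{\red}(\Gamma_Q;R(\psi'))$. The two copies of $Y$ give
complementary projections $e_1,e_2\in M(B)$. Compressing the induced
representations of $B$ by $e_i$ gives those of the $i$th copy, so
\[
e_1Be_1\cong C^*_{\red}(\Gamma_P;R(\psi))\quad\text{and}\quad e_2Be_2\cong C^*_{\red}(R(\psi)).
\]
Let $h\in C_c(Y)$ be supported in an open set over which $P$ is trivial. Placing
$h$ on the arrows which join the two copies of each point gives $x\in e_1Be_2$
such that $xx^*$ and $x^*x$ are the two copies of $|h|^2$. By partitions of
unity, the ideal generated by either corner contains $C_0(Y\sqcup Y)$, and hence
an approximate identity for $B$. So both corners are full, and they are Morita
equivalent.
\end{proof}

\end{document}
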